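\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\ES}{ES}
\DeclareMathOperator{\Col}{Col}
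\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\len}{length}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Iw}{\mathrm{Iw}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\title{The Kato divisibility for quadratic Hilbert modular forms via congruences}
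\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 We give a shorter proof of a theorem of Loeffler and Zerbes: for an ordinary Hilbert modular form over a real quadratic field satisfying their hypotheses, the characteristic ideal of the cyclotomic Selmer group divides the $p$-adic $L$-function in the integral Iwasawa algebra.

 The Euler system for $\GSp_4$ is used only at individual regular weights, and is not interpolated in families. The main point is that an Euler system is determined by its image at $p$, even with torsion coefficients. We deduce this from the Chebotarev theorem and global reciprocity. It removes the unknown period in the regulator formula, and lets us pass to an arbitrary weight by congruences.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The setting}

Fix a real quadratic field $K$, with non-trivial automorphism $\sigma$. We consider a cuspidal Hilbert automorphic representation $\pi$ over $K$, of level $\fn$ and weight $(k_1,k_2,t_1,t_2)$, where $k_i\ge2$ and $k_1+2t_1=k_2+2t_2=w$. Our normalisations are those of \cite{LZ20}. We also fix a prime $p$, an isomorphism $\mathbf{C}\cong\overline{\QQ}_p$, and a finite extension $L/\Qp$ containing the Hecke eigenvalues of $\pi$. Write $\cO$ for its ring of integers, $\varpi$ for a uniformiser and $\FF$ for the residue field. Let $T(\pi)$ be a stable lattice in the Galois representation $\rho_\pi:G_K\to\GL_2(L)$.

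Suppose $\pi$ is ordinary above $p$. Put $K_\infty=K(\mu_{p^\infty})$ and $\Gamma=\Gal(K_\infty/K)$. On the analytic side there is a $p$-adic $L$-function $L_p(\pi)\in\cO[[\Gamma]]$, with periods defined by integral Betti cohomology. On the algebraic side there are the groups $\Ht^i_{\Iw}(K_\infty,T(\pi)^*)$. These are the cohomology groups of the Selmer complex \cite{Nek06} with Greenberg's conditions above $p$ and the unramified conditions elsewhere. The main conjecture predicts that $L_p(\pi)$ generates the characteristic ideal of $\Ht^2_{\Iw}$.

\subsection{The results}

We give a new proof of the following theorem.

\begin{lettertheorem}[Loeffler--Zerbes; Theorem \ref{thm:main}]
 Suppose that:
 \begin{enumerate}[(i)]
  \item $p\ge\max(7,2k_1,2k_2)$, and $p=\fp_1\fp_2$ splits in $K$;
  \item $p$ is prime to $\fn$, and $\pi$ is ordinary at $\fp_1$ and $\fp_2$;
  \item the nebentype of $\pi$ is $\psi\circ\Nm$ for a Dirichlet character $\psi$;
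  \item the image of $\rho_\pi\times\rho_{\pi^\sigma}$ contains a conjugate of $\SL_2(\Zp)\times\SL_2(\Zp)$.
 \end{enumerate}
 Then
 \[ \Char\Ht^2_{\Iw}(K_\infty,T(\pi)^*)\ \big|\ L_p(\pi)\qquad\text{in }\cO[[\Gamma]]. \]
 On each component of $\cO[[\Gamma]]$ where $L_p(\pi)\ne0$, the module $\Ht^2_{\Iw}$ is torsion and the other $\Ht^i_{\Iw}$ vanish.
\end{lettertheorem}

This is Theorem A of \cite{LZ20}. That statement also excludes twists of base changes, which is implied by (iv). We recover as well the refinement involving $\mu$-invariants in Theorem 12.2.2 of \emph{op.cit.} The other theorems in the introduction of that paper are deduced there from this divisibility, and we do not repeat those deductions.

Theorem A follows by the standard Euler system bound from the next result. Here $T=\Ind_K^{\QQ}T(\pi)^*$, and $T_i^-$ is the rank one quotient of $T|_{G_{\Qp}}$ given by ordinarity at $\fp_i$.

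\begin{lettertheorem}[Theorem \ref{thm:ES}]
 Under the same hypotheses, let $b$ be any class in $H^1_{\Iw}(\Qp(\mu_{p^\infty}),T_2^-)$. There is an Euler system for $T$ all of whose classes vanish in the cohomology of $T_1^-$, and whose bottom class maps to $L_p(\pi)\cdot b$ in the cohomology of $T_2^-$.
\end{lettertheorem}

\subsection{Outline of the paper}

As in \cite{LZ20}, cohomology classes come from the Euler system for $\GSp_4$, applied to twisted Yoshida lifts of forms $\pi'$ of very regular weight which are $p$-adically close to $\pi$. There are two difficulties. The regulator formula for $\pi'$ involves only finitely many values of its $p$-adic $L$-function. It also contains a ratio of periods whose valuation is unknown, and might be unbounded as $\pi'$ approaches $\pi$.

The proof in \cite{LZ20}, which is the only earlier one known to us, maps the Hida family of $\pi$ to the eigenvariety for $\GSp_4$. It interpolates both the Euler system and the period ratio there, and takes leading terms. The remaining power of $p$ is handled by reworking the construction of Kolyvagin's derivative classes, so as to sharpen the Selmer bound. We need none of these steps.

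We show instead that the map from Euler systems to their images at $p$ is injective over any complete local coefficient ring, and that its cokernel is torsion-free when this ring is finite and flat over $\cO$ (Theorem \ref{thm:lift}). Torsion-freeness lets us divide by the period ratio, one weight at a time. Injectivity shows that the resulting Euler systems for different $\pi'$ are congruent, so they converge to an Euler system for $\pi$.

Sections \ref{sect:hilb} and \ref{sect:siegel} contain the automorphic input. The heart of the proof is \S\ref{sect:tame}, which uses only the Galois cohomology of finite modules. Theorem \ref{thm:lift} is deduced from it in \S\ref{sect:axiom}, and Theorems B and A are proved in \S\S\ref{sect:ES}--\ref{sect:bound}.

Three substantial results are quoted, and all are inputs to the original proof as well. They are Hida theory for Hilbert modular symbols (Theorem \ref{thm:hida}), the $\GSp_4$ Euler system and its regulator formula at a single cohomological weight (Theorem \ref{thm:gsp4}), and the usual Euler system bound (Theorem \ref{thm:KLZ}).

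\subsection{Relation to earlier work}

The use of twisted Yoshida lifts, the direction in which we move the weight, and the choice of the auxiliary integers $c$ and $r$ come from \cite{LZ20}. So does the idea of exploiting the vanishing of Euler systems with too strong a local condition. It is derived there from the theory of core ranks \cite{MR04}, by an argument which does not apply modulo $p$; see \S9.5 of \cite{LZ20}. Related rigidity theorems are proved by Sakamoto and Kurihara \cite{SK26}; we do not use them. Reaching a given weight by congruences is a familiar device, used for instance in \cite{Ski16}.

The bilinear form in \S\ref{sect:frob} is a mod $p$ height pairing in the style of Mazur and Tate \cite{MT87}. The technique of computing such a form by a cochain at Frobenius, and adjusting it by commutators, appears in work of Xu \cite{Xu26}. He credits it to a manuscript of OpenAI on the Birch--Swinnerton-Dyer formula and to Fan and Wan (see \S\S1.5 and 1.7 of \emph{op.cit.}). Xu works over $\FF((t))$, where the cyclotomic variable separates a representation from its dual. We need a version over $\FF$ itself and with a local condition at $p$, and we obtain it using a transvection.

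\section{Preliminaries I: Hilbert modular forms}\label{sect:hilb}

We assume the hypotheses of Theorem A. We number the real embeddings so that $k_1\ge k_2$, and let $\fp_i$ correspond to the $i$-th one. Put $h=t_2-t_1\ge0$.

\subsection{Notation}

Fix $u\in\ZZ/(p-1)$. Let $\Lambda=e_u\cO[[\Gamma]]\cong\cO[[X]]$ be the corresponding factor of the Iwasawa algebra, and $\fm$ its maximal ideal. We write $j+\chi$ for the character $x\mapsto x^j\chi(x)$ of $\Gamma=\Zp^\times$.

Choose an integer $c>1$ which is a primitive root modulo $p$, is prime to $6D_K\Nm(\fn)$, and has $\psi(c)=1$. Here $D_K$ is the discriminant of $K$. Let $S$ be the set of primes dividing $6pcD_K\Nm(\fn)$, and $\cR$ the set of square-free products of primes $\ell\notin S$ with $\ell\equiv1\bmod p$. For $m\in\cR$, let $\QQ[m]$ be the largest $p$-extension of $\QQ$ in $\QQ(\mu_m)$, with Galois group $\Delta_m=\prod_{\ell\mid m}\Delta_\ell$. Let $G_{Sm}$ be the Galois group of the maximal extension of $\QQ$ unramified outside $S$, $m$ and $\infty$.

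Galois groups act on $\Lambda$ and on $\Zp[\Delta_m]$ by the inverse of the tautological character. For a Galois module $M$ we put $M_m=M\otimes\Zp[\Delta_m]$. Shapiro's lemma identifies the cohomology of $M_m$ with that of $M$ over $\QQ[m]$, and the projection $M_{m\ell}\to M_m$ induces corestriction.

\subsection{Galois representations}\label{sect:galois}

Let $\alpha_i$ be the unit root of $X^2-p^{-t_i}a_{\fp_i}(\pi)X+p^{k_i-1}\psi(p)$. It has complex absolute value $p^{(k_i-1)/2}$ \cite{Bla06}, so it is not a root of unity. By \cite{Wil88}, the restriction of $T(\pi)^*$ to the decomposition group at $\fp_i$ has a free rank one quotient $T_i^-$. Its character is $\chi_{\mathrm{cyc}}^{t_i}$ times the unramified character sending arithmetic Frobenius to $\alpha_i$. Set
\[ T=\Ind_K^{\QQ}T(\pi)^*,\qquad T^-=T_1^-\oplus T_2^-,\qquad \TT=T\otimes\Lambda, \]
and define $\TT^-$ and $\TT_i^-$ in the same way. Thus $T^-$ is a quotient of $T|_{G_{\Qp}}$.

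\begin{lemma}\label{lem:image}
 The representation $T/\varpi$ is absolutely irreducible, and both eigenspaces of complex conjugation $c_\infty$ on $T$ have rank $2$. There are $\gamma,\tau,\tau'\in G_\QQ$, fixing every solvable extension of $\QQ$, such that $\gamma=-1$ on $T$, the operator $\tau-\tau^{-1}$ has rank one on $T/\varpi$, and $T/(\tau'-1)T\cong\cO$.
\end{lemma}

\begin{proof}
 By (iv), $T/\varpi$ is a sum of two non-isomorphic absolutely irreducible $G_K$-modules, and $G_\QQ$ interchanges them. Both are odd. The group $\SL_2(\Zp)^2$ is perfect, so it lies in the image of every term of the derived series of $G_\QQ$. By compactness it lies in the image of their intersection. Take elements of this intersection acting as $(-1,-1)$, $(v,1)$ and $(v,-1)$, where $v=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.
\end{proof}

We shall use Coleman's map in the following form \cite[\S8.2]{KLZ17}. Let $N$ be free of rank one over $\cO$, with $G_{\Qp}$ acting by a power of $\chi_{\mathrm{cyc}}$ times an unramified character of infinite order. Then the Perrin-Riou regulator of the unramified twist of $N$ gives an \emph{injective} $\Lambda[\Delta_m]$-linear map
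\begin{equation}\label{eq:col}
 \Col_m:H^1\big(\Qp,(N\otimes\Lambda)_m\big)\longrightarrow\Lambda[\Delta_m].
\end{equation}
These maps, for varying $u$, are compatible with Tate twists. They apply to $N=T_i^-$.

\subsection{Equivariant $p$-adic $L$-functions}

Let $\chi$ be a Dirichlet character of conductor $p^\nu>1$, with Gauss sum $G(\chi)$. Let $\eta=\prod\eta_\ell$ be a character of $\Delta_m$, not necessarily primitive. Put $G_m(\eta)=\prod_{\ell\mid m}\sum_{a=1}^{\ell-1}\eta_\ell(a)e^{2\pi ia/\ell}$. We write $L(\pi,\chi\eta,s)$ for the $L$-series of $\pi$ twisted by $\chi\eta\circ\Nm$, with the Euler factors at $pm$ omitted.

\begin{definition}\label{def:interp}
 A family $\theta_m\in\Lambda[\Delta_m][1/p]$, for $m\in\cR$, \emph{interpolates $\pi$ with constant $C$} if
 \[ \theta_m(t_2+\chi,\eta)=C\cdot\left(\frac{p^{h+2}\eta(p)^2}{\alpha_1\alpha_2}\right)^{\nu}\frac{L(\pi,\chi^{-1}\eta^{-1},1+t_2)}{G(\chi^{-1})^2\,G_m(\eta^{-1})^2} \]
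 for all $m$, $\eta$ and $\chi$ as above such that $t_2+\chi$ factors through $\Lambda$.
\end{definition}

A non-zero element of $\Lambda$ has finitely many zeros, so $C$ determines the family. Comparing values, we also get
\begin{equation}\label{eq:norm}
 \theta_{m\ell}\longmapsto P_\ell\,\theta_m,\qquad P_\ell=\det(1-\ell^{-1}\Fr_\ell\mid\TT_m)\in\Lambda[\Delta_m],
\end{equation}
under the projection $\Delta_{m\ell}\to\Delta_m$. Here $\Fr_\ell$ is arithmetic Frobenius.

Let $\mathbf{v}$ be an $\cO$-basis of the $\pi$-eigenspace in the integral compactly supported $H^2$ of level $K_1(\fn)$, with sign $(-1)^u$ at both infinite places. The part of the Eichler--Shimura class of the newform with these signs is $\Omega\,\mathbf{v}$ for some period $\Omega$. By definition, $e_uL_p(\pi)$ is the element $\theta_1$ with constant $C=h!\,(-2\pi i)^{-h-2}\,\Omega^{-1}$.

\subsection{Congruences}

Let $Y$ be the Hilbert modular surface of level $K_1(\fn)\cap K_0(p)$. In the weight space with $w$ fixed, take a closed polydisc $U$ centred at the weight $x_0$ of $\pi$. Let $A=\cO\langle X_1,X_2\rangle$ be its ring of functions bounded by $1$. Write $\DD_A$ and $\DD_{x_0}$ for the integral modules of distributions on $\cO_K\otimes\Zp$, of the universal weight and of weight $x_0$. The operators $U_{\fp_i}$ are normalised integrally, and we always project to sign $(-1)^u$ at both infinite places.

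The following is Hida theory in the language of overconvergent cohomology. See \cite[\S\S6--8]{BH} and \cite[\S2]{BDJ}, and compare \cite{Dim13}.

\begin{theorem}\label{thm:hida}
 If $U$ is small enough, the following hold.
 \begin{enumerate}[(a)]
  \item There is an eigenclass $\Phi\in H^2_c(Y,\DD_A)[1/p]$, with Hecke eigenvalues in $A$ and $U_{\fp_i}$-eigenvalues in $A^\times$, with the following property. Let $x\in U$ be $x_0$, or a classical weight with both $k_i>2$. Then $\Phi$ specialises at $x$ to a non-zero multiple of the class of the ordinary stabilisation of a newform. This newform generates a cuspidal $\pi_x$ of level $\fn$ and nebentype $\psi\circ\Nm$, and $\pi_{x_0}=\pi$.
  \item The map from $H^2_c(Y,\DD_{x_0})$ to classical integral cohomology is bijective on ordinary parts.
  \item At every tame level, the period map $\mathscr{P}$ sends ordinary classes with coefficients in $\DD_A$ or $\DD_{x_0}$ to $A[[\Gamma]]$ or $\cO[[\Gamma]]$ respectively. It is linear and commutes with specialisation. For the lift of the class of a cusp form $\phi$ with unit $U_{\fp_i}$-eigenvalues $a_i$, its value at $t_2+\chi$ is
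  \[ \left(\frac{p^{h+2}}{a_1a_2}\right)^{\nu}\frac{h!\,L(\phi,\chi^{-1},1+t_2)}{(-2\pi i)^{h+2}\,G(\chi^{-1})^2}, \]
  where $t_2$ and $h$ refer to the weight of $\phi$.
 \end{enumerate}
\end{theorem}

\begin{remark}
 In (c) we have pushed forward along the norm to $\Gamma$, and removed a fixed unit of $\Zp[[\Gamma]]$ which comes from the different of $K$. The integrality is visible in the definition \cite[\S7]{BH}. One restricts the class to the Shintani cone and pairs it with an integral test function. An ordinary class is integral for all radii of analyticity at once, because $U_p$ improves the radius.
\end{remark}

\begin{proposition}\label{prop:cong}\
 \begin{enumerate}[(a)]
  \item There is a family $\theta_m\in\Lambda[\Delta_m]$ interpolating $\pi$, with $\theta_1=e_uL_p(\pi)$.
  \item Let $n\ge1$, and let $d=(p-1)p^e$ with $e$ sufficiently large. There is an ordinary $\pi'$ of level $\fn$, nebentype $\psi\circ\Nm$ and weight $(k_1+4d,k_2+2d,t_1-2d,t_2-d)$, and a family $\theta'_m\in\Lambda[\Delta_m]$ interpolating $\pi'$, such that
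  \[ \theta'_m\equiv\theta_m\bmod p^n\qquad\text{for all }m\in\cR. \]
  Moreover, if $T'$ is the analogue of $T$ for $\pi'$, there is an isomorphism $T'/p^n\cong T/p^n$ which identifies the quotients $T_i'^-/p^n$ and $T_i^-/p^n$.
 \end{enumerate}
\end{proposition}

\begin{proof}
 The point is to bound denominators independently of $m$. Let $\vartheta$ be the $\Delta_m$-valued Hecke character of $K$ which is the inverse of the tautological character composed with the norm. Write $\mathrm{n}(y)=\left(\begin{smallmatrix}1&y\\0&1\end{smallmatrix}\right)$, placed at the primes dividing $m$, and $\mathrm{n}_\fq(y)$ for its component at $\fq$. Consider the classical twisting operator
 \[ \mathrm{tw}_m=\vartheta(\det)\sum_{y\in(\cO_K/m)^\times}\vartheta(y)\,\mathrm{n}(y/m)\ \prod_{\fq\mid m}\Big(1-\frac1{\Nm\fq}\sum_{y'\in\cO_K/\fq}\mathrm{n}_\fq(y'/m)\Big). \]
 It is built from pull-backs, traces, and multiplication by a locally constant function. Its only denominators are the $p$-adic units $\Nm\fq$. So it maps integral cohomology of tame level $\fn$ to integral cohomology of tame level $\fn m^2$, tensored with $\Zp[\Delta_m]$. It multiplies $U_{\fp_i}$-eigenvalues by $\vartheta(\fp_i)$.

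 On Fourier expansions, the product deletes the terms which are not prime to $m$. The rest of the operator twists by $\vartheta$ and multiplies by a Gauss sum $\mathfrak{g}$. Both $\mathfrak{g}$ and the element $\eta\mapsto G_m(\eta^{-1})^2$ lie in $\ZZ[\mu_m][\Delta_m]$ and have augmentation $\pm1$. The group $\Gal(\QQ(\mu_m)/\QQ)$ acts on them by mutually inverse characters, so their product lies in $\Zp[\Delta_m]^\times$. Hence Theorem \ref{thm:hida}(c) gives units $w_m\in\Zp[\Delta_m]^\times$, independent of the weight, such that
 \[ \Theta_m=e_u\,w_m\,\mathscr{P}(\mathrm{tw}_m\Phi) \]
 specialises at $x_0$, and at the weights $x$ in (b), to a family interpolating $\pi_x$.

 Scale $\Phi$ so that it specialises at $x_0$ to the stabilisation of $\mathbf{v}$. This is $\prod_i\alpha_i^{-1}(U_{\fp_i}-\beta_i)\mathbf{v}$, where $\beta_i$ is the non-unit root, so it is integral. Theorem \ref{thm:hida}(b),(c) shows that $\theta_m=\Theta_m(x_0)$ is integral. This proves (a).

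 Choose $a\ge0$ such that $p^a\Phi$ is integral. Then $p^a\Theta_m$ has coefficients in $A$ for every $m$. For large $e$, the weight $x$ in (b) lies in $U$ and has coordinates divisible by $p^{n+a}$. Put $\pi'=\pi_x$ and $\theta_m'=\Theta_m(x)$. Then $\theta'_m\equiv\theta_m\bmod p^n$ for all $m$.

 The Hecke eigenvalues of $\pi$ and $\pi'$ are also congruent modulo $p^n$. As $T(\pi)/\varpi$ is absolutely irreducible, Carayol's theorem \cite{Car94} gives $T(\pi')/p^n\cong T(\pi)/p^n$. The two characters of inertia at $\fp_i$ on the residual representation are distinct, because $0<k_i-1<p-1$. Since $p-1$ divides $d$, the isomorphism must respect the ordinary quotients.
\end{proof}

\section{Preliminaries II: Siegel modular forms}\label{sect:siegel}

\subsection{The Euler system and the regulator formula}

Let $\Pi$ be a globally generic cuspidal representation of $\GSp_4/\QQ$ whose transfer to $\GL_4$ is cuspidal. Assume that it has central character $\psi$, is unramified outside $S-\{p\}$, and is cohomological of weight $(r_1,r_2)$ with $r_2\ge1$ and $r_1-r_2\ge3$. Its spin Galois representation $W$ has Hodge numbers $0,h,r_1+2,r_1+r_2+3$, where in this subsection $h=r_2+1$.

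Assume also that $\Pi$ is Borel-ordinary at $p$, and let $\alpha,\beta$ be its Hecke parameters of valuations $0,h$. Then $W^*|_{G_{\Qp}}$ has a decreasing filtration $\cF^\bullet$, whose first two graded pieces are dual to the characters with Frobenius eigenvalues $\alpha$ and $\beta$.

\begin{theorem}[Loeffler--Pilloni--Skinner--Zerbes]\label{thm:gsp4}
 Let $0\le r\le r_1-r_2$, and put $r'=r_1-r_2-r$. After enlarging $L$, there are a lattice $T_\Pi\subset W^*$ and non-zero constants $C_\Pi$ and $\lambda$ with the following property. For each $m\in\cR$ there are
 \[ z_m\in H^1_{\Iw}(\QQ[m](\mu_{p^\infty}),T_\Pi),\qquad \cL_m\in\cO[[\Gamma\times\Delta_m]][1/p] \]
 such that:
 \begin{enumerate}[(a)]
  \item The localisation of $z_m$ at $p$ vanishes in the cohomology of $W^*/\cF^1$.
  \item For $\chi$ of conductor $p^\nu>1$ with $\chi(-1)=(-1)^{r+1}$, and every character $\eta$ of $\Delta_m$,
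  \[ \cL_m(\chi,\eta)=C_\Pi\,L(W,1+h+r)\left(\frac{p^{2h+2}\eta(p)^2}{\alpha\beta}\right)^{\nu}\frac{L(W,\chi^{-1}\eta^{-1},1+h)}{G(\chi^{-1})^2\,G_m(\eta^{-1})^2}. \]
  As before, the twisted $L$-series has no Euler factors at $pm$.
  \item For $-h\le i\le-1$ with $i\equiv r+1\bmod2$, we have
  \[ \Col_m(z_m)(h+i)=\lambda\,\big(c^2-c^{i+1-r'}\sigma_c\big)\big(c^2-c^{i+1-r}\sigma_c\big)\,\cL_m(i) \]
  up to a unit of $\cO[\Delta_m]$. Here $\Col_m$ is applied to the image of $z_m$ in the cohomology of $\cF^1/\cF^2$, and $\sigma_c$ is the class of $c$ in $\Delta_m$.
 \end{enumerate}
\end{theorem}

The classes, and property (a), are from \cite{LSZ22}; their dependence on test data is described in \cite{LZ24}. The measures are those of \cite{LPSZ21}, and (c) is the regulator formula \cite[Theorem A]{LZ26}. We quote these results in the $\Delta_m$-equivariant form recorded among the preliminaries of \cite[\S\S5.2--5.4]{LZ20}, which is also the starting point of the original proof. Non-zero factors independent of $m$, $\chi$ and $\eta$ have been absorbed into the constants. Nothing is assumed about the valuations of these constants.

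\subsection{Twisted Yoshida lifts}

In this subsection $k_i$, $t_i$, $h$ and $\alpha_i$ refer to a form $\pi'$ as in Proposition \ref{prop:cong}(b). We assume that $k_1-k_2\ge4$ and $k_2>2p+2$. Let $J$ be a non-empty set of integers $j\equiv u\bmod(p-1)$ with $t_1\le j<t_2$. Let $f_J\in\Lambda$ be the monic polynomial in $X$ with a simple zero at each of the characters $j\in J$, and no other zeros.

\begin{proposition}\label{prop:regular}
 There is an integer $a\ge0$ with the following property. For every $m\in\cR$ and every $b\in H^1(\Qp,\TT'^-_{2,m})$, some class in $H^1(G_{Sm},\TT'_m/f_J)$ has image $(0,p^a\theta_m'b)$ in $H^1(\Qp,\TT'^-_m/f_J)$.
\end{proposition}

\begin{proof}
 We may enlarge $L$, by faithful flatness. Since $k_1\ne k_2$, the automorphic induction of $\pi'$ to $\GL_4$ is cuspidal. Its unitary twist is the transfer of a globally generic $\Pi$ of central character $\psi$, the twisted Yoshida lift; see \cite{Rob01} and \cite[\S7.3]{MoT02}. We have $W=(\Ind_K^\QQ\rho_{\pi'})(t_1)$. So $\Pi$ is Borel-ordinary, and
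 \[ r_2+1=t_2-t_1,\qquad r_1-r_2=k_2-2,\qquad(\alpha,\beta)=(\alpha_1,p^h\alpha_2),\qquad L(W,s)=L(\pi',s+t_1). \]
 The four Hodge numbers are distinct. Hence the isomorphism $W^*(t_1)\cong T'[1/p]$ identifies the first two graded pieces with $T_1'^-[1/p]$ and $T_2'^-[1/p]$.

 We now choose $r$. For $j\in J$, the integer $i=j-t_2$ lies in $[-h,-1]$, and its class modulo $p-1$ does not depend on $j$. There are $(p-1)/2\ge3$ integers $r\in[0,p-2]$ with $r\equiv i+1\bmod 2$. So we can take one for which neither $r$ nor $r'$ is congruent to $i-1$ modulo $p-1$. The two factors involving $c$ in Theorem \ref{thm:gsp4}(c) are then units of the local ring $\cO[\Delta_m]$. Moreover $L(\pi',1+t_2+r)\ne0$, because the functional equation moves this critical value into the region of absolute convergence.

 By Theorem \ref{thm:gsp4}(b), the $u$-components of the measures $\mathbf{j}\mapsto\cL_m(\mathbf{j}-t_2)$ interpolate $\pi'$ with a non-zero constant. The family $(\theta'_m)$ is therefore a scalar multiple of this one. Twist the $z_m$ by $t_1$, project to the $u$-component, and multiply by a fixed power of $p$, so that $z_m\in H^1(G_{Sm},\TT'_m)$. The groups $H^1(\Qp,\TT'^-_{1,m})$ are torsion-free by \eqref{eq:col}. So $z_m$ has image $(0,y_m)$ in $H^1(\Qp,\TT'^-_m)$ for some $y_m$.

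 By Theorem \ref{thm:gsp4}(c), a power of $p$ independent of $m$ multiplies $\theta_m'(j)$ into $\Col_m(y_m)(j)\cdot\cO[\Delta_m]$, for every $j\in J$. The ring $\Lambda/f_J$ has finite index in $\prod_{j\in J}\cO$. Hence there is an $a$, independent of $m$, such that
 \[ p^a\theta'_m\equiv g_m\Col_m(y_m)\bmod f_J\qquad\text{for some }g_m\in\Lambda[\Delta_m]. \]
 Since $\Col_m$ is injective, we have $\Col_m(y_m)\,b=\Col_m(b)\,y_m$. So the class $g_m\Col_m(b)\,z_m$ has the required image.
\end{proof}

\section{Interlude: Selmer groups in tame cyclic extensions}\label{sect:tame}

This section and the next do not involve automorphic forms. In them, $p$ is any odd prime and $S$ is any finite set of primes containing $p$.

\subsection{Setup}

Let $\Mb$ be a finite-dimensional representation of $G_S$ over $\FF$, and $\Mb^-$ a quotient of $\Mb|_{G_{\Qp}}$.

\begin{assumption}\label{ass}
 The representation $\Mb$ is irreducible, and $\dim\Mb^-=\dim\Mb^{c_\infty=-1}$. There are $\gamma,\tau\in G_\QQ$, fixing every solvable extension of $\QQ$, such that on $\Mb$ we have $\gamma=-1$ and $\operatorname{rank}(\tau-\tau^{-1})=1$.
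\end{assumption}

Call a prime $\ell\notin S$ \emph{good} if $\ell\equiv1\bmod p$ and $\Fr_\ell-1$ is invertible on $\Mb$. For such $\ell$, local duality and the Euler characteristic formula give $H^i(\QQ_\ell,\Mb)=0$ for all $i$. For a $G_S$-module $N$ with a given local quotient $N^-$, put
\[ \Sel(\QQ[\ell],N)=\ker\big(H^1(G_{S\ell},N_\ell)\to H^1(\Qp,N_\ell^-)\big). \]

\begin{theorem}\label{thm:bounded}
 For each $s\ge2$ there is a good prime $\ell\equiv1\bmod p^s$ such that $\QQ[\ell]$ has exactly $p$ places above each prime in $S$, and such that $\dim\Sel(\QQ[\ell],\Mb)$ is bounded independently of $s$.
\end{theorem}

We shall cut the Selmer group down by a bounded amount, and then choose $\ell$ so that the smaller group does not grow at all in $\QQ[\ell]$.

\subsection{Local conditions}

For $q\in S$ let $E_q$ be the unramified $\Zp$-extension of $\QQ_q$. Put
\[ C_q=H^1(E_q,\Mb)\quad(q\ne p),\qquad C_p=\ker\big(H^1(E_p,\Mb)\to H^1(E_p,\Mb^-)\big). \]
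These are cofinitely generated modules over the discrete valuation ring $\FF[[\Gal(E_q/\QQ_q)]]$. Apply the local Euler characteristic formula in the layers of $E_q$. It shows that $C_q$ is finite for $q\ne p$. It also shows that $C_p$, which is a quotient of $H^1(E_p,\ker(\Mb\to\Mb^-))$, has corank at most $\dim\Mb^{c_\infty=1}$.

Let $D_q$ be the maximal divisible submodule of $C_q$, so that $C_q/D_q$ is finite. Let $\cF_q\subset H^1(\QQ_q,\Mb)$ be the inverse image of $D_q$. Let $\cX\subset H^1(G_S,\Mb)$ be the Selmer group for the conditions $\cF_q$, and $\cY\subset H^1(G_S,\Mb^*(1))$ the Selmer group for the conditions $\cF_q^\perp$.

\begin{lemma}\label{lem:dim}
 We have $\dim\cX\le\dim\cY$.
\end{lemma}

\begin{proof}
 Inflation--restriction gives $\dim\cF_q\le\dim H^0(\QQ_q,\Mb)+\operatorname{corank}D_q$. Neither $\Mb$ nor $\Mb^*(1)$ has global invariants, because of $\gamma$. So the Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW} gives
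 \[ \dim\cX-\dim\cY=\sum_{q\in S}\big(\dim\cF_q-\dim H^0(\QQ_q,\Mb)\big)-\dim\Mb^{c_\infty=1}\le0.\qedhere \]
\end{proof}

\subsection{Choosing a Frobenius element}\label{sect:frob}

By Kummer theory, some $g_1\in G_S$ fixes $\mu_{p^\infty}$ and multiplies each $q^{1/p^2}$, for $q\in S$, by a primitive $p$-th root of unity. After raising it to a power prime to $p$, we may suppose that $g_1$ is unipotent on $\Mb$. Then $g_0=\gamma g_1$ acts on these roots as $g_1$ does, and $g_0-1$ is invertible on $\Mb$ and on $\Mb^*(1)$.

Represent the elements $x\in\cX$ by cocycles, linearly in $x$. Represent each $y\in\cY$ by the unique cocycle with $y(g_0)=0$. The class of $x\cup y$ has trivial local invariants, and $H^2(G_S,\FF(1))$ injects into $\bigoplus_{q\in S}H^2(\QQ_q,\FF(1))$. So there are continuous cochains $B_{x,y}:G_S\to\FF(1)$, bilinear in $(x,y)$, with $dB_{x,y}=x\cup y$. Explicitly,
\begin{equation}\label{eq:B}
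 B_{x,y}(gg')=B_{x,y}(g)+gB_{x,y}(g')-\langle x(g),g\,y(g')\rangle.
\end{equation}
We regard $B(g)$ as a bilinear form on $\cX\times\cY$.

Let $H\subset G_S$ be the subgroup acting trivially on $\Mb$ and on $\mu_{p^\infty}$. Our cocycles restrict to $G_S$-equivariant homomorphisms on $H$. Thus its commutator subgroup $[H,H]$ is killed by all of them, and it also fixes the roots $q^{1/p^2}$. Consequently each $g\in g_0[H,H]$ acts like $g_0$ on $\Mb$, on $\mu_{p^\infty}$ and on these roots, and satisfies $y(g)=0$ for all $y\in\cY$.

\begin{lemma}\label{lem:frob}
 For some $g\in g_0[H,H]$, the form $B(g)$ has zero left kernel.
\end{lemma}

\begin{proof}
 By \eqref{eq:B}, we have $B(g\delta)=B(g)+B(\delta)$ whenever $g$ fixes $\mu_p$ and $\delta\in[H,H]$. Write $\tau-\tau^{-1}=\phi(\cdot)\,v$, with $v\in\Mb$ and $\phi\in\Mb^*$ non-zero. For $n\in H$ put $n'=\tau n\tau^{-1}$ and $\delta_n=(n'n)^{-1}nn'\in[H,H]$. Then $B(\delta_n)=B(nn')-B(n'n)$, so \eqref{eq:B} gives
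 \begin{equation}\label{eq:comm}
 \begin{aligned}
  B_{x,y}(\delta_n)&=\langle x(n'),y(n)\rangle-\langle x(n),y(n')\rangle\\
  &=\langle(\tau-\tau^{-1})x(n),y(n)\rangle=\phi(x(n))\cdot\langle v,y(n)\rangle.
 \end{aligned}
 \end{equation}

 Choose $g\in g_0[H,H]$ with $B(g)$ of maximal rank, and suppose that its left kernel contains some $x\ne0$. By Lemma \ref{lem:dim}, its right kernel contains some $y\ne0$. The element $\gamma$ is central in $G_S/H$ and acts as $-1$ on $\Mb$ and $\Mb^*(1)$. So both modules have vanishing $H^1$ for $G_S/H$, and $x$ and $y$ are non-zero on $H$. By irreducibility, their values on $H$ span $\Mb$ and $\Mb^*(1)$.

 It follows that $n\mapsto\phi(x(n))$ and $n\mapsto\langle v,y(n)\rangle$ are non-zero homomorphisms on $H$. A group is not the union of two proper subgroups, so both are non-zero at some $n$. For this $n$, the two linear factors of the rank one form \eqref{eq:comm} are non-zero on the left and right kernels of $B(g)$ respectively. Hence $B(g\delta_n)=B(g)+B(\delta_n)$ has larger rank than $B(g)$, a contradiction.
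\end{proof}

\subsection{Proof of Theorem \ref{thm:bounded}}

Take $g$ as in Lemma \ref{lem:frob}. Choose a finite quotient of $G_S$ through which $\Mb$ and all the functions $x$, $y$, $B_{x,y}$ factor, and whose field contains $\mu_{p^s}$ and the $q^{1/p^2}$. By the Chebotarev theorem there are a prime $\ell\notin S$ and a decomposition group at $\ell$ whose Frobenius equals $g$ in this quotient.

Then $\ell$ is good and $\ell\equiv1\bmod p^s$. Each $q\in S$ is a $p$-th power, but not a $p^2$-th power, modulo $\ell$. So $\Fr_q$ generates the subgroup of index $p$ in $\Delta_\ell$, which gives the assertion about places.

Let $Q$ be a finite $\FF[\Delta_\ell]$-module. The group $G_{E_q}$ acts trivially on $Q$, so we can define
\[ \cX(Q)=\ker\Big(H^1(G_{S\ell},\Mb\otimes Q)\to\bigoplus_{q\in S}\big(H^1(E_q,\Mb)/D_q\big)\otimes Q\Big). \]
This functor is left exact, because $\Mb\otimes Q$ has no global invariants. We have $\cX(\FF)=\cX$, since $\ell$ is good. Write $\FF[\Delta_\ell]=\FF[\varepsilon]/\varepsilon^{\#\Delta_\ell}$.

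We claim that the reduction map $\cX(\FF[\varepsilon]/\varepsilon^2)\to\cX$ is zero. The Galois action on $\FF[\varepsilon]/\varepsilon^2$ is by $1+\varepsilon\kappa$, where $\kappa$ is an additive character cutting out the degree $p$ subfield of $\QQ[\ell]$. Thus $\kappa$ is ramified at $\ell$, and vanishes on $G_{\QQ_q}$ for $q\in S$. Represent a given class by a cocycle $x+\varepsilon x'$, with $x$ one of our chosen cocycles. The cocycle condition says that $dx'=-\kappa\cup x$. So for each $y\in\cY$,
\[ x'\cup y-\kappa\cup B_{x,y} \]
is a $2$-cocycle of $G_{S\ell}$ with values in $\FF(1)$. Its local invariants have sum zero, and we compute them.
\begin{itemize}
 \item At $q\in S$ we have $\kappa=0$, so $x'$ restricts to a cocycle. Its class lies in $\cF_q$, by the definition of $\cX(Q)$. Since $y\in\cF_q^\perp$, the invariant is zero.
 \item On the decomposition group at $\ell$, the cocycle $y$ vanishes identically, because $y(g)=0$. By \eqref{eq:B}, $B_{x,y}$ restricts to an unramified homomorphism, with value $B_{x,y}(g)$ at Frobenius. As $\kappa$ is ramified, the invariant is a non-zero multiple of $B_{x,y}(g)$.
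\end{itemize}
Hence $B_{x,y}(g)=0$ for all $y$. Lemma \ref{lem:frob} gives $x=0$, which proves the claim.

By left exactness, the claim says that $\varepsilon$ and $\varepsilon^2$ have the same kernel on $\cX(\FF[\Delta_\ell])$. As $\varepsilon$ is nilpotent, it kills this module, and so $\cX(\FF[\Delta_\ell])\cong\cX$.

Finally, restriction to the fields $E_q$ gives a map
\[ \Sel(\QQ[\ell],\Mb)\longrightarrow\bigoplus_{q\in S}\big((C_q/D_q)\otimes\FF[\Delta_\ell]\big)^{\Fr_q=1} \]
whose kernel lies in $\cX(\FF[\Delta_\ell])$. Since $\Fr_q$ has $p$ orbits on $\Delta_\ell$, we obtain
\[ \dim\Sel(\QQ[\ell],\Mb)\le\dim\cX+p\sum_{q\in S}\dim C_q/D_q. \]
The right-hand side does not depend on $s$.\qed

\subsection{Vanishing of norms}

\begin{corollary}\label{cor:norms}
 Let $N$ be a finite $\cO[G_S]$-module with a local quotient $N^-$. Suppose that the pair $(N,N^-)$ is a successive extension of copies of $(\Mb,\Mb^-)$. Then there is a good prime $\ell$ such that corestriction from $\QQ[\ell]$ to $\QQ$ is zero on both $\Sel(\QQ[\ell],N)$ and $H^0(\Qp,N_\ell^-)$.
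\end{corollary}

\begin{proof}
 Take $\ell$ as in Theorem \ref{thm:bounded}. Since $\QQ[\ell]$ has $p$ places above $p$, the group $H^0(\Qp,N^-_\ell)$ has order at most $(\#N)^p$. For an exact sequence of pairs $0\to N'\to N\to N''\to0$, the long exact sequences give
 \[ \#\Sel(\QQ[\ell],N)\le\#\Sel(\QQ[\ell],N')\cdot\#\Sel(\QQ[\ell],N'')\cdot\#H^0(\Qp,N''^-_\ell). \]
 By induction, both groups in the statement have order bounded independently of $s$.

 So a subgroup $\Delta'\subset\Delta_\ell$ of bounded index acts trivially on both. For large $s$ they are killed by $\#\Delta'$, and hence by the norm element of $\Delta_\ell$. This element acts as corestriction followed by restriction. Restriction is injective on $H^0$. It is also injective on the global $H^1$, because $\gamma$ fixes $\QQ[\ell]$ and has no fixed vector in $N$.
\end{proof}

\section{An axiomatic lifting argument}\label{sect:axiom}

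\subsection{Euler systems and their images at $p$}

Let $R$ be a complete noetherian local $\cO$-algebra with residue field $\FF$. Let $M$ be a finite free $R$-module with a continuous action of $G_S$, and $M^-$ an $R$-free quotient of $M|_{G_{\Qp}}$. We suppose that the residual pair satisfies Assumption \ref{ass}.

For $m\ell\in\cR$ with $\ell$ prime, put $P_\ell=\det(1-\ell^{-1}\Fr_\ell\mid M_m)\in R[\Delta_m]$. This is a unit when $\ell$ is good.

\begin{definition}
 Let $\ES(M)$ be the module of families $z_m\in H^1(G_{Sm},M_m)$, for $m\in\cR$, such that $\cores z_{m\ell}=P_\ell z_m$. Let $\ES^-(M)$ be the module of families $\xi_m\in H^1(\Qp,M_m^-)$ satisfying the same relations. Write $\loc:\ES(M)\to\ES^-(M)$ for the natural map.
\end{definition}

\begin{theorem}\label{thm:lift}\
 \begin{enumerate}[(a)]
  \item The map $\loc$ is injective.
  \item If $\xi\in\ES^-(M)$, and each $\xi_m$ is the image of a class in $H^1(G_{Sm},M_m)$, then $\xi$ is in the image of $\loc$.
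  \item If $R$ is finite and free over $\cO$, then the cokernel of $\loc$ has no $\varpi$-torsion.
 \end{enumerate}
\end{theorem}

\begin{proof}
 Let $d\mid d'$ be elements of $\cR$. The module $M_d$ is free over the local ring $R[\Delta_d]$, and has the same residual pair as $M$. Apply Corollary \ref{cor:norms} to its quotients by the powers of the maximal ideal, with the primes dividing $d'$ added to $S$. Passing to the limit gives the following statement.
 \begin{itemize}
  \item[$(*)$] Let $z\in H^1(G_{Sd'},M_d)$. Suppose that for every good $\ell\nmid d'$, the class $P_\ell z$ is the corestriction of a class in $H^1(G_{Sd'\ell},M_{d\ell})$ whose image in $H^1(\Qp,M_{d\ell}^-)$ is zero. Then $z=0$.
 \end{itemize}

 (a) If $\loc z=0$, then $(*)$ applies to each $z_d$, since $P_\ell z_d=\cores z_{d\ell}$.

 (b) Fix $d\in\cR$. For $m$ a square-free product of good primes not dividing $d$, put
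 \[ Z_{d,m}=\Big\{\textstyle\prod_{\ell\mid m}P_\ell^{-1}\cdot\cores^{dm}_d(y)\ :\ y\in H^1(G_{Sdm},M_{dm}),\ \loc y=\xi_{dm}\Big\}. \]
 Local cohomology at good primes vanishes, so $Z_{d,m}\subset H^1(G_{Sd},M_d)$. These sets are compact and non-empty, and consist of lifts of $\xi_d$. They shrink as $m$ grows, because $P_\ell^{-1}\cores$ sends lifts of $\xi_{dm\ell}$ to lifts of $\xi_{dm}$. So we can choose $z_d\in\bigcap_mZ_{d,m}$.

 It remains to check the norm relation at a prime $q$ with $dq\in\cR$. Let $\ell\nmid dq$ be good. Write $P_\ell z_{dq}=\cores y$ and $P_\ell z_d=\cores y'$, where $y$ lifts $\xi_{dq\ell}$ and $y'$ lifts $\xi_{d\ell}$. Then
 \[ P_\ell\big(\cores z_{dq}-P_qz_d\big)=\cores^{d\ell}_d\big(\cores^{dq\ell}_{d\ell}y-P_qy'\big). \]
 The class in brackets on the right has zero image at $p$, by the norm relation for $\xi$. So $(*)$ gives $\cores z_{dq}=P_qz_d$.

 (c) Suppose that $\loc z=\varpi\xi$. By (a) for $M/\varpi$, the image of $z$ in $\ES(M/\varpi)$ is zero, so each $z_m$ is divisible by $\varpi$. The global $H^1$ of $M_m$ is torsion-free, because $M_m/\varpi$ has no invariants. Hence $z=\varpi z'$ with $z'\in\ES(M)$.

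 The family $\zeta=\loc z'-\xi$ is killed by $\varpi$. So each $\zeta_m$ is the boundary of an element of $H^0(\Qp,M_m^-/\varpi)$. Given $d$, apply Corollary \ref{cor:norms} to the finite module $M_d/\varpi$. It gives a good $\ell\nmid d$ with $P_\ell\zeta_d=\cores\zeta_{d\ell}=0$. Thus $\zeta=0$, and $\xi=\loc z'$.
\end{proof}

\section{Construction of the Euler system}\label{sect:ES}

We return to the notation of \S\ref{sect:hilb}. By Lemma \ref{lem:image}, the residual pair of $(\TT,\TT^-)$ satisfies Assumption \ref{ass}.

\subsection{Local classes}

Let $\cA=\cO[[G_{\Qp}^{\mathrm{ab}}]]$, with the tautological action of $G_{\Qp}$. A basis of $T_2^-$ determines equivariant maps $\cA\to\TT^-_{2,m}$, compatible as $m$ varies. So a class $b\in H^1(\Qp,\cA)$ gives classes $b_m\in H^1(\Qp,\TT_{2,m}^-)$ with $\cores b_{m\ell}=b_m$.

\begin{lemma}\label{lem:local}
 Every class in $H^1(\Qp,\TT_2^-)$ has the form $b_1$ for some $b$.
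\end{lemma}

\begin{proof}
 Let $\varphi\in G_{\Qp}^{\mathrm{ab}}$ be the arithmetic Frobenius which fixes $\mu_{p^\infty}$. Since $\alpha_2$ is not a root of unity, $\varphi-\alpha_2$ is not a zero-divisor in $\cA$. The quotient $\cA/(\varphi-\alpha_2)$ is $T_2^-\otimes\cO[[\Gamma]]$, which has $\TT_2^-$ as a direct summand. So the obstruction to lifting a class lies in the kernel of $\varphi-\alpha_2$ on $H^2(\Qp,\cA)$. By local duality this group is $\cA(-1)_{G_{\Qp}}=\cO$, with $\varphi$ acting as $1$. The kernel is therefore zero.
\end{proof}

\subsection{Passing to the limit}

Let $(\theta_m)$ be the family of Proposition \ref{prop:cong}(a). Let $\mu\ge0$ be any integer such that $\varpi^\mu$ divides every $\theta_m$; one may always take $\mu=0$.

\begin{theorem}\label{thm:ES}
 For each $b\in H^1(\Qp,\cA)$ there is a unique $z\in\ES(\TT)$ such that
 \[ \loc z_m=(0,\ \varpi^{-\mu}\theta_mb_m)\qquad\text{for all }m\in\cR. \]
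\end{theorem}

\begin{proof}
 By \eqref{eq:norm}, the right-hand sides form an element $\xi\in\ES^-(\TT)$.

 Fix $n\ge1$, and take $\pi'$ as in Proposition \ref{prop:cong}(b), with congruences modulo $p^{n+\mu}$. We choose its weight so large that Proposition \ref{prop:regular} applies with a set $J$ of $n$ elements. Choose a basis of $T_2'^-$ which matches that of $T_2^-$ modulo $p^n$. Then $b$ gives classes $b_m'\in H^1(\Qp,\TT'^-_{2,m})$, and we obtain an element
 \[ \xi'=\big(0,\ \varpi^{-\mu}\theta'_mb'_m\big)_{m\in\cR}\ \in\ \ES^-(\TT'/f_J). \]

 By Proposition \ref{prop:regular}, there is an $a$ such that every $p^a\xi_m'$ is the image of a global class. By Theorem \ref{thm:lift}(b), $p^a\xi'$ is the image of an Euler system. The ring $\Lambda/f_J$ is finite and free over $\cO$, so Theorem \ref{thm:lift}(c) shows that $\xi'$ itself is the image of an element of $\ES(\TT'/f_J)$.

 Both $f_J$ and $p^n$ lie in $\fm^n$. So $\TT'/\fm^n\cong\TT/\fm^n$ is a quotient of $\TT'/f_J$, and $\xi'$ and $\xi$ have the same image in $\ES^-(\TT/\fm^n)$. We have thus found $z^{(n)}\in\ES(\TT/\fm^n)$ whose image at $p$ is $\xi\bmod\fm^n$.

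 By Theorem \ref{thm:lift}(a), this property determines $z^{(n)}$. The $z^{(n)}$ are therefore compatible as $n$ varies, and their limit is the required Euler system. It is unique for the same reason.
\end{proof}

Taking $\mu=0$, applying Lemma \ref{lem:local} and summing over $u$ gives Theorem B.

\section{Upper bounds for Selmer groups}\label{sect:bound}

\subsection{The Euler system bound}

For a $G_{\Qp}$-stable direct summand $T^+\subset T$, write $\Ht^i(T^+)$ for the cohomology of the Selmer complex of $\TT$ over $\QQ$, with local condition $T^+\otimes\Lambda$ at $p$ and unramified conditions elsewhere. We use the following general theorem, which is \cite[Theorem 5.3.10]{MR04} with a local condition added; see \cite[Corollary 12.3.5]{KLZ17}.

\begin{theorem}[Mazur--Rubin, Kings--Loeffler--Zerbes]\label{thm:KLZ}
 Let $p\ge5$, and let $T$ be a lattice in a pure representation of $G_S$. Suppose that:
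 \begin{itemize}
  \item $T/\varpi$ is absolutely irreducible;
  \item $G_{\QQ(\mu_{p^\infty})}$ contains an element acting as $-1$, and an element $\tau'$ with $T/(\tau'-1)T\cong\cO$;
  \item both eigenspaces of $c_\infty$ have rank $d$, and $T^+$ has rank $d+1$;
  \item no subquotient of $T[1/p]|_{G_{\Qp}}$ has non-zero invariants over $\Qp(\mu_{p^\infty})$.
 \end{itemize}
 Let $z\in\ES(\TT)$ have $z_1\ne0$, and suppose that each $z_m$ vanishes in the local cohomology of $T/T^+$. Then $\Ht^1(T^+)$ is torsion-free of rank one, $\Ht^2(T^+)$ is torsion, and
 \[ \Char_\Lambda\Ht^2(T^+)\ \big|\ \Char_\Lambda\big(\Ht^1(T^+)/\Lambda z_1\big). \]
\end{theorem}

The first two conditions imply hypotheses (H.0)--(H.4) of \cite{MR04}. Purity ensures that, after a Tate twist, no Frobenius outside $S$ has a root of unity as an eigenvalue.

For our $T$, put $T^+=\ker(T\to T_1^-)$ and $T^{++}=\ker(T\to T^-)$. The pair $(T,T^+)$ satisfies these conditions, by Lemma \ref{lem:image} and because the $\alpha_i$ are not roots of unity. By Shapiro's lemma, $\Ht^i(T^{++})=e_u\Ht^i_{\Iw}(K_\infty,T(\pi)^*)$.

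\subsection{The Kato divisibility}

\begin{theorem}\label{thm:main}
 Suppose that $e_uL_p(\pi)\ne0$, and let $\mu$ be as in Theorem \ref{thm:ES}. Then $\Ht^i(T^{++})=0$ for $i\ne2$, the module $\Ht^2(T^{++})$ is torsion, and
 \[ \varpi^{\mu}\,\Char_\Lambda\Ht^2(T^{++})\ \big|\ e_uL_p(\pi). \]
\end{theorem}

\begin{proof}
 Put $\mathcal{H}=H^1(\Qp,\TT_2^-)$. It has rank one by the local Euler characteristic formula, and it is torsion-free by \eqref{eq:col}. Since $T^+/T^{++}=T_2^-$ and $H^0(\Qp,\TT_2^-)=0$, there is an exact sequence
 \[ 0\to\Ht^1(T^{++})\to\Ht^1(T^+)\to\mathcal{H}\to\Ht^2(T^{++})\to\Ht^2(T^+). \]

 Let $\fQ$ be a height one prime of $\Lambda$, possibly $(\varpi)$. By Lemma \ref{lem:local} we can choose $b$ such that $b_1$ generates $\mathcal{H}_\fQ$. Let $z$ be the Euler system of Theorem \ref{thm:ES}. The image of $z_1$ in $\mathcal{H}$ is $\varpi^{-\mu}\theta_1b_1\ne0$, so Theorem \ref{thm:KLZ} applies.

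 The map $\Ht^1(T^+)\to\mathcal{H}$ is a non-zero map of torsion-free modules of rank one. So $\Ht^1(T^{++})=0$, and $\Ht^2(T^{++})$ is torsion. Taking lengths at $\fQ$, we find
 \begin{align*}
  \len_\fQ\Ht^2(T^{++})&\le\len_\fQ\big(\mathcal{H}/\Ht^1(T^+)\big)+\len_\fQ\Ht^2(T^+)\\
  &\le\len_\fQ\big(\mathcal{H}/\Ht^1(T^+)\big)+\len_\fQ\big(\Ht^1(T^+)/\Lambda z_1\big)\\
  &=\operatorname{ord}_\fQ(\varpi^{-\mu}\theta_1).
 \end{align*}
 Since $\fQ$ was arbitrary and $\theta_1=e_uL_p(\pi)$, this is the stated divisibility. Finally, neither $\TT/\fm$ nor its Tate dual has global invariants. So $\Ht^0$ vanishes, and so does $\Ht^3$ by global duality.
\end{proof}

On a component where $e_uL_p(\pi)=0$ the divisibility is trivial. Letting $u$ vary, we obtain Theorem A.

\end{document}
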